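\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{The Upsilon bound for algebraic knots is sharp in $S^2\times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a surface of class $(p,n)$ in $S^2\times S^2$ with one singular point, a cone on an
algebraic knot $L$, has minimal genus $(p-1)(n-1)+\frac p2\Upsilon_L(\frac 2p)$ as soon as $n$ exceeds
an explicit bound. For torus knots we compute new cobordism distances; in particular $T(3,14)$ and
$T(5,8)$ are at distance one, which answers a question of Feller and Park.
\end{abstract}

\maketitle

\begin{definition}
Let $(C,0)\subset(\mathbb C^2,0)$ be an irreducible plane curve singularity with link $L$, and let $S,F$
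be the homology classes of the factors of $S^2\times S^2$. An \emph{$L$-surface of class $(p,n)$} is a
closed connected oriented surface $\Sigma\subset S^2\times S^2$ representing $pS+nF$ which is smoothly
embedded away from one point, near which the oriented pair $(S^2\times S^2,\Sigma)$ is diffeomorphic to
$(\mathbb C^2,C)$. We write $g(L;p,n)$ for the minimal genus of such a surface.
\end{definition}

Removing a ball, we get the minimal genus problem for $L$ in the punctured $S^2\times S^2$; see \cite{MMP}
for background. Algebraic links are $L$-space links, by Gorsky and N\'emethi \cite{GN} and, for knots,
Hedden \cite{Hedden}. Hence their Heegaard Floer invariants, such as the function $\Upsilon_L$ of
\cite{OSS}, can be read off from the singularity. These invariants obstruct singular curves, deformations
and cobordisms \cite{BL,BM,BCG,FK}, and one would like to know when such obstructions are sharp.

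Let $m$ be the multiplicity of $C$, let $m<k_1<\dots<k_h$ be its characteristic exponents, and let
$m_1,m_2,\dots$ be its multiplicity sequence. Throughout we fix an integer $p\ge2$ and put
\[
f(a)=\sum_{d\ge1}\max(a-dp,0),\qquad M=M_p(L)=\sum_i f(m_i).
\]
Our main result is the following.

\begin{theorem}\label{main}
For every algebraic knot $L$ and every $n\ge M+\frac12\bigl(m+k_h+(h+2)p\bigr)$,
\[
g(L;p,n)\;=\;(p-1)(n-1)-g(L)+M\;=\;(p-1)(n-1)+\tfrac p2\,\Upsilon_L\bigl(\tfrac2p\bigr).
\]
\end{theorem}

Thus each value $\Upsilon_L(2/p)$ is the exact answer to a minimal genus problem. A complex or symplectic
$L$-surface would have genus $(p-1)(n-1)-g(L)$, so there is none when $m>p$, and the minimal surfaces have
to be built by hand. The closest earlier result known to us is that of Li and Li \cite{LiLi} on smooth
surfaces in closed rational $4$-manifolds, and our lower bound follows their method. The new part is the
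construction, which keeps the whole singularity $L$ at one point. We will use three known facts.

(a) Put $k_0=0$, $e_j=\gcd(m,k_1,\dots,k_j)$ and $\delta_t=\sigma_1\cdots\sigma_{t-1}\in B_t$. Define
$P_j\in B_{e_j}$ by
\[
P_h=1,\qquad P_{j-1}=P_j\,\delta_{e_{j-1}}^{\,k_j-k_{j-1}},
\]
where $P_j$ is placed on the first $e_j$ strands. Then $L$ is the closure of $P_0\in B_m$, and $P_0$ has
$2g(L)-1+m$ crossings. The $m_i$ are the sides of the squares into which the Euclidean algorithm cuts the
rectangles $e_{j-1}\times(k_j-k_{j-1})$. In particular $\sum m_i=m+k_h-1$, and $2g(L)=\sum m_i(m_i-1)$.
See \cite{Wall}.

(b) The function $\Upsilon$ is a concordance homomorphism with $|\Upsilon_K(t)|\le t\,g_4(K)$ \cite{OSS}.
One has $\Upsilon_L=\sum_i\Upsilon_{T(m_i,m_i+1)}$, and
$\Upsilon_{T(a,a+1)}(t)=-d(d+1)-\frac12a(a-1-2d)t$ for $2d/a\le t\le(2d+2)/a$; see \cite[Section 2]{FK},
which builds on \cite{BN,BL,OSS}. Taking $t=2/p$ and $d=\lfloor a/p\rfloor$ gives
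\begin{equation}\label{ups}
\tfrac p2\,\Upsilon_L(\tfrac2p)=M-g(L).
\end{equation}
This is the second equality of Theorem \ref{main}.

(c) If a class $v$ of square $-1$ in a $4$-manifold is represented by an embedded sphere, then the
reflection $x\mapsto x+2(x\cdot v)v$ is induced by an orientation preserving diffeomorphism \cite{FM}.

The lower bound comes from the generalized adjunction inequality.

\begin{theorem}[{\cite{LiLiu}}]\label{adj}
Let $(Y,\Omega)$ be a closed symplectic $4$-manifold with $b^+=1$ and canonical class $K$. A smoothly
embedded connected surface of genus $g>0$, whose class $A$ has $A^2>0$ and $[\Omega]\cdot A>0$, satisfies
$2g-2\ge A^2+K\cdot A$.
\end{theorem}

\begin{lemma}\label{lower}
For $n$ as in Theorem \ref{main}, $g(L;p,n)\ge g_0:=(p-1)(n-1)-g(L)+M$.
\end{lemma}

\begin{proof}
If $a\equiv\rho \pmod p$ with $0\le\rho<p$, then $a^2=2pf(a)+pa-\rho(p-\rho)$. Hence
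$\sum m_i^2\le 2pM+p\sum m_i$. With (a) this gives
\[
2pn>\sum m_i^2,\qquad g_0\ge(p-1)\bigl(n-1-M-\tfrac12\textstyle\sum m_i\bigr)>2 .
\]
Suppose that an $L$-surface has genus less than $g_0$. Adding handles, we may assume that its genus is
$g_0-1$. Blowing up, we get a smooth surface of class $A=pS+nF-\sum m_iE_i$, with $A^2>0$, in a connected
sum of $S^2\times S^2$ and copies of $\overline{\mathbb{CP}}{}^2$. This manifold has a K\"ahler form
$\Omega$ with $K=-2S-2F+\sum E_i$.

The classes $v=F-E_i$ and $v=E_i$ are represented by spheres of square $-1$. The reflection in $v$ preserves
$A^2$, $A\cdot F$ and $A\cdot E_j$ for $j\ne i$, and adds $-2A\cdot v$ to $K\cdot A$. For each $i$, reflect
alternately in $F-E_i$ and in $E_i$ as long as $A\cdot v<0$. The successive values of $-A\cdot v$ are
$m_i-p,\ m_i-2p,\dots$ By (c) we obtain a surface of the same genus whose class $A'$ has
$K\cdot A'=K\cdot A+2M$. Since $A'^2>0$ and $A'\cdot F=p>0$, the light cone lemma gives
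$[\Omega]\cdot A'>0$. By Theorem \ref{adj}, $2(g_0-1)-2\ge A^2+K\cdot A+2M=2g_0-2$, a contradiction.
\end{proof}

We turn to the construction. Braids are read from left to right. Let $\Delta_t^2=\delta_t^t$, and let
\[
\tau_{a,b}=(\sigma_a\cdots\sigma_{a+b-1})(\sigma_{a-1}\cdots\sigma_{a+b-2})\cdots(\sigma_1\cdots\sigma_b)
\]
be the braid which carries the first $a$ strands across the next $b$. On $t\ge p$ strands we abbreviate
$\tau=\tau_{p,t-p}$. Then
\begin{equation}\label{slide}
\tau\sigma_i=\sigma_{i+p}\tau\quad(0<i<t-p),\qquad \tau\sigma_{t-p+i}=\sigma_i\tau\quad(0<i<p).
\end{equation}
For $k>p$ let $V=\{p+1,\dots,k\}$ and $l=k-p$. We write $B_V$, $\delta_V$, $\Delta_V^2$ for the
corresponding objects on the strands $V$. In the braid $\Lambda_k=\tau_{p,l}\tau_{l,p}$ these strands go once
around the first $p$ strands. It commutes with $B_p$ and $B_V$, and
$\Delta_k^2=\Lambda_k\Delta_p^2\Delta_V^2$. Replacing the first strand by $p$ parallel strands in the
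identity $(\sigma_1^2\sigma_2\cdots\sigma_l)^l=\Delta_{l+1}^2$, we get
\begin{equation}\label{lambda}
\Lambda_k\Delta_V^2=(\Lambda_{p+1}\delta_V)^l,\qquad\text{that is,}\qquad
\Lambda_k=\prod_{i=0}^{l-1}\delta_V^i\,\Lambda_{p+1}\,\delta_V^{-i}.
\end{equation}

We also allow an extra strand in position $0$, called the \emph{core}. Put
\[
u_k=\sigma_0^2\sigma_1\cdots\sigma_{k-1},\qquad u=u_p,\qquad D_k=u_k^k.
\]
The braid $u_k$ rotates the first $k$ strands about the core by one step, and $D_k$ is the full twist on the
core and these strands. For $a\le k$ one has $u_k^a=D_a\tau_{a,k-a}$. So for $p<k\le t$ we have
$D_k=u_k^pu_k^l=D_p\,\tau_{p,l}D_l\tau_{p,l}^{-1}\,\Lambda_k$. Now $D_k$ commutes with $\Lambda_k$, and
$\tau_{p,l}^{-1}\tau$ commutes with $D_l$. Therefore
\begin{equation}\label{key}
D_k\,\tau=\Lambda_k\,D_p\,\tau\,D_{k-p}.
\end{equation}

The core and the braid axis form a Hopf link, with complement $T^2\times I$. A word in
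$\sigma_0^2,\sigma_1,\dots,\sigma_{t-1}$ closes up to a link in $T^2\times I$. Rewriting the word in
$u_t,\sigma_1,\dots,\sigma_{t-1}$, we get a diagram on $T^2$ in which $u_t$ has no crossings.
Multiplication by $D_t$ is induced by a Dehn twist of $T^2$.

\begin{definition}
A \emph{ring} is a small circle around $p$ parallel strands, linking each of them once positively. A ring
around the first $p$ strands is written $\omega$. A \emph{box} is a tangle $b=\beta\omega^j$ with
$\beta\in B_p$. It is \emph{$N$-bounded} if $\beta^{-1}\Delta_p^{2N}$ is a product of conjugates of positive
generators.

For a diagram $X$ on $T^2$ with $j(X)$ rings, let $w(X)$ be its writhe, to which each ring contributes $2p$.
We write $X\leadsto Y$ if $Y$ is obtained from $X$ by isotopies in $T^2\times I$ and exactly
$w(Y)-w(X)+j(Y)-j(X)$ oriented saddle moves.
\end{definition}

For a word on $t$ strands which links the core $r$ times, $w=e-r(t-1)$. Here $e$ is the exponent sum of
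$\sigma_1,\dots,\sigma_{t-1}$ plus $2p$ for each ring. We use the same symbol $\leadsto$ for closed braids in
a solid torus, with $e$ in place of $w$. The relation is transitive, is preserved by Dehn twists of $T^2$,
and survives when the core is forgotten.

There are two basic instances. First, one may insert a positive generator $\sigma_i$, $i\ge1$. Second, a
single saddle cuts off the loop of $\Lambda_{p+1}$ and turns it into a ring. As $\omega$ commutes with $B_V$,
\eqref{lambda} shows that inside any word we may replace
\begin{equation}\label{ring}
\Lambda_k\leadsto\omega^{k-p}.
\end{equation}
For $t\ge p$, $r\ge0$ and a box $b$, let $Z(t,r;b)$ and $Z'(t,r;b)$ be the closures of the words $u^rb\tau$
and $bu^r\tau$ on $t$ strands.

\begin{lemma}\label{twist}
The closure of $D_t\,u^rb\tau$ satisfies $D_t\,u^rb\tau\leadsto Z(t,r+t;b\,\omega^{f(t)})$.
\end{lemma}

\begin{proof}
For $k\ge p$ the full twist $D_k$ commutes with $u$ and with every box, and $D_p=u^p$. If $p<k\le t$, then
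\eqref{key} and \eqref{ring} give
\[
D_k\,u^rb\,\tau=u^rb\,\Lambda_kD_p\,\tau D_{k-p}\ \leadsto\ u^{r+p}\,b\,\omega^{k-p}\,\tau D_{k-p},
\]
and we move $D_{k-p}$ to the front by conjugation. Apply this for $k=t,t-p,\dots$ until $k\le p$. This creates
$f(t)$ rings. Finally, inserting $\tau_{k,p-k}$ turns the remaining factor $D_k$ into $u^k$.
\end{proof}

To run the Euclidean algorithm we must exchange the axis and the core. The next lemma is a version, with
boxes, of the duality for Lorenz links of Birman and Kofman \cite{BK}. Let $\phi$ be the involution of
$T^2\times I$ which exchanges the two circles and reverses $I$. Let $\psi$ be the rotation of $T^2$ by $\pi$,
followed by reversing the orientation of the link. Both preserve the signs of crossings and the relation
$\leadsto$, and $\psi$ commutes with Dehn twists.

\begin{lemma}\label{swap}
Let $t,r\ge p$. Then $\phi$ exchanges links of the form $Z(t,r;b)$ with links of the form $Z'(r,t;b')$, and
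$\psi$ exchanges links of the form $Z(t,r;b)$ with links of the form $Z'(t,r;b')$. In both cases $b'$ has as
many rings as $b$, and is $N$-bounded if and only if $b$ is.
\end{lemma}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.8]
\fill[lightgray] (0,0)--(7,0)--(7,1.4)--(1.4,1.4)--(1.4,4)--(0,4)--cycle;
\draw (0,0) rectangle (7,4);
\draw (1.4,0)--(1.4,4); \draw (0,1.4)--(7,1.4);
\draw[->,thick] (0,0.7)--(0.7,1.4);
\draw[->,thick] (0.7,0)--(1.4,0.7);
\draw (4.2,2.7) node {\small negative crossings};
\draw (4.2,0.7) node {\small smoothed};
\draw (0.7,-0.35) node {\small $p$}; \draw (4.2,-0.35) node {\small $r-p$};
\draw (-0.35,0.7) node {\small $p$}; \draw (-0.7,2.7) node {\small $t-p$};
\end{tikzpicture}
\caption{The diagram of $u^r\tau$ on $T^2$. The arrows are the two bands.}
\label{grid}
\end{figure}

\begin{proof}
Draw $t$ horizontal and $r$ vertical oriented circles on $T^2$, and choose $p$ consecutive circles of each
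kind. Smooth every intersection point which lies on a chosen circle, and make the other $(t-p)(r-p)$ points
into negative crossings (Figure \ref{grid}). Read this diagram as a braid in the horizontal direction, with
the chosen horizontal circles as the first $p$ strands. A chosen vertical circle contributes $u_t$. Any other
contributes $u_t\sigma_{t-1}^{-1}\cdots\sigma_p^{-1}=u$. So the diagram is the closure of
$u^{r-p}u_t^p=u^r\tau$.

Two bands of $p$ parallel strands pass through the $p\times p$ square where the chosen circles meet. The
first enters horizontally and leaves vertically, and the second enters vertically and leaves horizontally.
A box on the first band gives $u^{r-p}b\,u_t^p=u^rb\tau$, and a box on the second gives $bu^r\tau$. Now
$\phi$ takes the diagram for $(t,r)$ to the one for $(r,t)$, $\psi$ takes it to itself, and each exchanges the
bands. The braid in the box is changed only by $\sigma_i\mapsto\sigma_{p-i}$ and by reversal of the word, and
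these operations preserve $N$-boundedness.
\end{proof}

Let $d=\gcd(t,r)$ and $P\in B_d$, and let $X(t,r;P)$ be the closure of $Pu_t^r$. It is the satellite, with
pattern $P$ and the framing given by the torus, of a simple closed curve on $T^2$. In particular $\phi$ takes
it to $X(r,t;P)$.

\begin{lemma}\label{euclid}
Let $t\ge p$. If $d\ge p$, assume that $P\leadsto b\,\tau_{p,d-p}$ in the solid torus, for some box $b$. If
$d<p$, put $b=P$. Then $X(t,r;P)\leadsto Z(t,r;b')$, or else $r\ge p$ and $X(t,r;P)\leadsto Z'(t,r;b')$.
The box $b'$ is $N$-bounded if $b$ is. It has $\sum f(a)$ more rings than $b$, where $a$ runs over the sides
of the squares in the Euclidean subdivision of the rectangle $t\times r$.
\end{lemma}

\begin{proof}
We use induction on $t+r$. If $r=0$, then $t=d$ and the claim is the hypothesis.

Let $0<r<p$. Then $d\le r$, and $f$ vanishes on all the squares. We have $u_t^r=u^r\tau'$, where $\tau'$ is
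the product of the first $r$ brackets in the definition of $\tau$. Also $Pu^r=u^rb'$, where $b'$ is $P$
shifted by $p-r$ positions, a conjugate of $P$ in $B_p$. Inserting the other brackets of $\tau$ gives
$Z(t,r;b')$.

Let $r\ge t$. Then $X(t,r;P)$ is obtained from $X(t,r-t;P)$ by the Dehn twist $D_t$, and the rectangle gains
one square of side $t$. If the inductive hypothesis gives a link $Z$, we apply Lemma \ref{twist}. If it gives
a link $Z'$, we apply $\psi$, then Lemma \ref{twist}, then $\psi$ again.

Finally let $p\le r<t$. The previous case applies to $X(r,t;P)$, and we use $\phi$ and Lemma \ref{swap}.
\end{proof}

We will also need the following form of the Markov move. The generator $\sigma_{p+l-1}$ occurs just once in
$\tau_{p,l}=\tau_{p,l-1}\,\sigma_{p+l-1}\cdots\sigma_l$. Removing it and using \eqref{slide}, we see that for
any box $b$
\begin{equation}\label{markov}
b\,\tau_{p,l}\quad\text{and}\quad b\,(\sigma_{p-1}\cdots\sigma_1)\,\tau_{p,l-1}
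\quad\text{have the same closure in } S^3 .
\end{equation}

\medskip\noindent
{\bf Proof of Theorem \ref{main}:}
By Lemma \ref{lower} it remains to construct the surface. Put
$N_j=\sum_{i>j}\lceil(k_i-k_{i-1})/p\rceil$. For $t\le p$ the braid $\delta_t^a$ is
$\lceil a/p\rceil$-bounded, and bounds add under multiplication. So if $e_j<p$, then $P_j$ is $N_j$-bounded,
and $f$ vanishes on the squares of all the rectangles with index $i>j$.

We claim that if $e_j\ge p$, then $P_j\leadsto b\tau$ for an $N_j$-bounded box $b$ with $\sum f(a)$ rings,
the sum being over the squares of the rectangles with index $i>j$. To pass from $j$ to $j-1$, apply Lemma
\ref{euclid} with $t=e_{j-1}$, $r=k_j-k_{j-1}$ and $P=P_j$, and forget the core. Then $Pu_t^r$ becomes
$P_{j-1}$, and $u^r$ becomes $\delta_p^r$, which we absorb into the box. This proves the claim.

If $m\ge p$, we use the claim for $P_0$ and apply \eqref{markov} $m-p$ times. If $m<p$, we stabilize $P_0$
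positively to $p$ strands. Either way we arrive at the closure of a box $\beta\omega^M$ which is
$(N_0+\lceil m/p\rceil)$-bounded. Let $N$ be the least even integer with $N\ge N_0+\lceil m/p\rceil$, and
insert positive crossings to change $\beta$ into $\Delta_p^{2N}$. Let $L'$ be the closure of
$\Delta_p^{2N}\omega^M$. Positive Markov moves do not change $e$ minus the number of strands, and for $P_0$
this number is $2g(L)-1$. So we have a cobordism $W$ from $L$ to $L'$ made of
\[
Np(p-1)+2pM-p-(2g(L)-1)+M
\]
saddles. It is connected, because $L$ is a knot.

As $N$ is even, $S^2\times S^2$ is the Hirzebruch surface $\mathbb F_N$. In it take $p$ sections $y=c_ix^N$,
with distinct $c_i$, and $M$ distinct fibers $x=a_j$ with $|a_j|<1$. Each section has class $S+\frac N2F$, so
their union with the fibers has class $(p,n_1)$, where
\[
n_1=\tfrac12pN+M\le M+\tfrac12\bigl(m+k_h+(h+2)p\bigr)\le n .
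\]
For large $R$ this curve meets the boundary of the polydisc $\{|x|\le1,\ |y|\le R\}$ in $L'$, and outside the
polydisc it consists of $p+M$ disjoint discs. Replace the part inside by the germ $C$ followed by $W$. The
result is an $L$-surface $\Sigma$ of class $(p,n_1)$ with
\[
\chi(\Sigma)=1+\chi(W)+p+M=2p+2g(L)-Np(p-1)-2pM .
\]
Its genus is $(p-1)(n_1-1)-g(L)+M$. Finally, add $n-n_1$ fibers outside the polydisc and smooth their
intersections with $\Sigma$. Each of them adds $p-1$ to the genus. $\square$

\medskip

\begin{remark}
(a) For $L=T(r,s)$ the resolved surface has self-intersection $2pn-rs$, and $M\le rs/2p$. So among the classes
where this number is positive, Theorem \ref{main} can miss only those with
$rs/2p<n<rs/2p+(r+s+3p)/2$.

(b) The construction has a simple meaning. A point of multiplicity $a$ involves $a$ sheets, while a general
fiber meets the surface algebraically in $p$ points. The excess sheets are supplied by fibers, and the $M$
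rings are their boundaries.
\end{remark}

The fibers meet the negative section of $\mathbb F_N$. If we forbid rings, we arrive at the cobordism distance
$d(K,L)=g_4(K\#-L)$ from $L$ to a torus knot $K=T(p,q)$. For torus knots this distance was estimated up to a
constant factor by Baader \cite{Baader}, and computed for small braid indices in \cite{Feller,BFLZ}. Feller and
Krcatovich \cite{FK} used $\Upsilon$ to bound it from below. The next theorem shows that the bound given by
$\Upsilon(2/p)$ is attained for a family of knots in which both braid indices are arbitrary.

\begin{theorem}\label{cob}
Assume that the remainder of $k_1$ modulo $m$ is at most $p$; for instance, $L=T(r,kr+t)$ with $k\ge1$ and
$0<t\le p$, $t<r$. Then for all sufficiently large $q$ coprime to $p$,
\[
d(T(p,q),L)=g(T(p,q))-g(L)+M=g(T(p,q))+\tfrac p2\Upsilon_L(\tfrac2p).
\]
\end{theorem}

For braids $x,y$ we write $x\preceq_a y$ if $x^{-1}y$ is a product of conjugates of generators and their
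inverses, in which exactly $a$ inverses occur. This relation is compatible with multiplication on both sides
and with conjugation. It gives a cobordism between the closures with $e(y)-e(x)+2a$ saddles. As in
\cite{Orevkov,Feller,BFLZ}, we use braid relations to make certain generators rare and then delete them. Let
$\Pi$ be the subgroup generated by the $\sigma_i$ with $p\nmid i$, and $\Pi'$ the abelian subgroup generated by
the $\sigma_i$ with $p\mid i$.

\begin{lemma}\label{layers}
For all $m,k\ge1$ there are $J\in\Pi'$ and $b\in\Pi$ with $\Delta_m^{2k}\preceq_{kf(m)}Jb$.
\end{lemma}

\begin{proof}
Since $\Delta_m^2$ is central, a further full twist can always be placed between $J$ and $b$. So we may take
$k=1$. We use induction on $m$, the case $m\le p$ being trivial. Let $V=\{p+1,\dots,m\}$ and $l=m-p$. Write
$\Lambda_{p+1}=\sigma_pQ\sigma_p$, where $Q=\sigma_{p-1}\cdots\sigma_2\sigma_1^2\sigma_2\cdots\sigma_{p-1}$
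commutes with $B_V$. For $l\ge2$ we have $\sigma_p\delta_V\sigma_p=\sigma_{p+1}\sigma_p\delta_V$, so
\eqref{lambda} becomes
\begin{equation}\label{word}
\Lambda_m\Delta_V^2=\sigma_pQ\,(\sigma_{p+1}\sigma_p\delta_VQ)^{l-1}\,\sigma_p\delta_V .
\end{equation}
This holds for $l=1$ too. Delete every $\sigma_p$ except the first. As
$(\sigma_{p+1}\delta_V)^{l-1}=\Delta_V^2$, we get $\Lambda_m\preceq_l\sigma_p\sigma_{p+1}\cdots\sigma_{m-1}Q^l$.

Both $\Lambda_m$ and $Q$ commute with $B_V$, so we may conjugate $\sigma_p\cdots\sigma_{m-1}$ by $B_V$. In this
way we can reorder its letters arbitrarily. Indeed, a product of these letters depends only on the relative
order of $\sigma_i$ and $\sigma_{i+1}$ for each $i$. It equals $xy$ or $yx$, where $x$ contains the letters
with index at most $i$ and $y\in B_V$ the others, and conjugation by $y^{\pm1}$ changes the order for this $i$
only. Put the letters with $p\mid i$ first. Then $\Lambda_m\preceq_lJ_1b_1Q^l$, with $J_1\in\Pi'$ and
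$b_1\in\Pi\cap B_V$. Hence
\[
\Delta_m^2=\Lambda_m\Delta_p^2\Delta_V^2\ \preceq_l\ J_1\,\Delta_V^2\,(b_1Q^l\Delta_p^2).
\]
Now apply the inductive hypothesis to $\Delta_V^2$, and note that $f(m)=l+f(l)$.
\end{proof}

\noindent
{\bf Proof of Theorem \ref{cob}:}
For $q>p$ all multiplicities of $T(p,q)$ are at most $p$, so (b) and \eqref{ups} give the lower bound. For the
upper bound it suffices to pass from $P_0$ to some $\beta\in B_p$ by conjugations, positive Markov moves and a
relation $\preceq_M$. Indeed, $\beta\preceq_0\delta_p^q$ for all large $q$, and the resulting connected
cobordism has $2g(T(p,q))-2g(L)+2M$ saddles. For $m\le p$ we just stabilize, so let $m>p$.

Write $k_1=km+t$ with $0<t\le p$. Then $M=kf(m)$ and $P_0=\Delta_m^{2k}P_1\delta_m^t$, where $P_1$ has
$e_1\le t$ strands. We have $\delta_m^t=\delta_p^t\tau'$, where $\tau'$ is the product of the first $t$
brackets of $\tau$. So $P_1\delta_m^t\preceq_0b_0\tau$ with $b_0\in B_p$. By Lemma \ref{layers},
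\[
P_0\preceq_M\ \gamma Jb\gamma^{-1}\,b_0\tau\qquad\text{for every }\gamma\in B_m,
\]
since $\Delta_m^{2k}$ is central. We now choose $\gamma$ so as to cancel most of $b$.

The group $\Pi$ is the product of the braid groups of $c=\lceil m/p\rceil$ consecutive blocks, all of size $p$
except perhaps the last. Let $b_1,\dots,b_c$ be the components of $b$, and write $x^+$ for the shift of $x$ by
$p$ positions. Define the components of $\gamma\in\Pi$ by $\gamma_c=1$ and
$\gamma_{j-1}^+=\gamma_jb_j^{-1}$ for $j=c,\dots,2$. Then $\gamma$ involves only the first $m-p$ strands, so
$\tau\gamma=\gamma^+\tau$. Moreover $b'=b\gamma^{-1}b_0\gamma^+$ lies in $B_p$. Thus our braid is conjugate to
$b'\tau J$.

If $jp<m-p$, then by \eqref{slide} a power of $\sigma_{jp}$ in $J$ can be carried backwards through $\tau$ and
$b'$, and around the closure, and becomes a power of $\sigma_{(j+1)p}$. So we may assume that $J=\sigma_i^a$
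with $m-p\le i<m$. If $i>m-p$, then \eqref{slide} moves $J$ into $b'$. If $i=m-p$, the same happens after the
first Markov move \eqref{markov}, because $J$ does not involve $\sigma_{m-1}$. The remaining moves
\eqref{markov} give a braid on $p$ strands. $\square$

\medskip

\begin{example}
Let $L=T(r,r+1)$ and $a=\lfloor r/p\rfloor$. Then $M=ar-\frac12pa(a+1)$, so for large $q$
\[
d(T(p,q),T(r,r+1))=\tfrac12(p-1)(q-1)-\tfrac12r(r-1)+ar-\tfrac12pa(a+1).
\]
\end{example}

\begin{remark}
Theorem \ref{cob} is less complete than Theorem \ref{main}. It gives no sharp bound on $q$, and we do not know
whether its hypothesis on $k_1$ can be dropped. Neither theorem treats links with several components.
\end{remark}

In one case the construction lands exactly on a torus knot. Feller and Park \cite[Theorem 1.2]{FP} determined
the pairs of torus knots at cobordism distance one, except that they left the pair $\{T(3,14),T(5,8)\}$
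undecided \cite[Question 1.1]{FP}. The following theorem completes their classification.

\begin{theorem}\label{fp}
A positive braid word for $T(3,14)$ is obtained by deleting two letters from a positive braid word for
$T(5,8)$. In particular $d(T(3,14),T(5,8))=1$.
\end{theorem}

\begin{proof}
Take $p=3$, $m=5$ and $\Delta=\sigma_1\sigma_2\sigma_1$, so that
$Q=\sigma_2\sigma_1^2\sigma_2=\Delta^2\sigma_1^{-2}$. We have $\delta_5^3=\Delta^2\tau$ and
$\Delta_5^2=\Lambda_5\Delta_V^2\Delta^2$. By \eqref{word},
\[
\delta_5^8=\sigma_3\,Q\,\sigma_4\,\underline{\sigma_3}\,\sigma_4\,Q\,\underline{\sigma_3}\,\sigma_4\,\Delta^4\,\tau .
\]
Deleting the underlined letters leaves $\sigma_3\sigma_4^3Q^2\Delta^4\tau$. By \eqref{slide} this is conjugate
to $Q^2\Delta^4\sigma_1\sigma_2^3\,\tau$. Two moves \eqref{markov} turn it into the $3$-braid
\[
Q^2\Delta^4\sigma_1\sigma_2^3(\sigma_2\sigma_1)^2=\Delta^8\sigma_1^{-3}\sigma_2^4\Delta
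=\Delta^8\sigma_1^{-3}\Delta\sigma_1^4 .
\]
This is conjugate to $\Delta^9\sigma_1$, and hence to $\Delta^9\sigma_2=(\sigma_1\sigma_2)^{14}$. The two
saddles give a cobordism of genus one. The slice genera of the knots are $13$ and $14$, so the distance is not
zero.
\end{proof}

As explained in the introduction of \cite{FP}, deleting letters from a positive braid word gives a decomposable
Lagrangian cobordism between the Legendrian representatives with maximal Thurston--Bennequin number. So Theorem
\ref{fp} also answers the Lagrangian version of their question affirmatively.

Finally, the construction in Theorem \ref{main} takes place near a few fibers, so it can be carried out for
several singular points at once.

\begin{theorem}
Let $L_1,\dots,L_\nu$ be algebraic knots, and let $n$ be at least the sum of the bounds given for them in
Theorem \ref{main}. The minimal genus of a connected surface of class $(p,n)$ in $S^2\times S^2$ with $\nu$
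singular points, of types $L_1,\dots,L_\nu$, is
\[
(p-1)(n-1)+\tfrac p2\sum_j\Upsilon_{L_j}(\tfrac2p).
\]
\end{theorem}

\begin{proof}
Lemma \ref{lower} applies to the union of the multiplicity sequences. For the upper bound, let $N^{(j)}$ and
$W_j$ be the even integer and the cobordism found for $L_j$, and put $N=\sum N^{(j)}$. In $\mathbb F_N$ take the
sections $y=c_i\prod_j(x-x_j)^{N^{(j)}}$, for distinct points $x_j$, and $M_p(L_j)$ fibers near each $x_j$.
Insert the germ of $L_j$ and $W_j$ into a polydisc over a small disc around $x_j$. Outside the polydiscs each
section is a sphere with $\nu$ holes. So the Euler characteristic is given by the same formula as before, with
$g(L)$ and $M$ replaced by the corresponding sums, and we finish by adding fibers.
\end{proof}

\end{document}
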